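# Logarithmic scaling of the chaotic layer near the two singular limits of the eye-shaped billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the chaotic layer of the eye-shaped billiard shrinks as the table collapses onto a segment. Simulations by da Fonseca, Leonel and Oliveira indicated that its mean squared-angle envelope width vanishes as the power $2/3$ of the thickness $\delta$ in both singular limits. We prove that this power law is not asymptotic. The width is asymptotic to an explicit constant times $\delta\ln(1/\delta)\ln\ln(1/\delta)$, and we also obtain the next term. The proof reduces the billiard to a kicked twist map, with an exponentially small kick from the body of the table and a logarithmically large twist from its tips. An upper bound of the same order holds for every analytic, positively curved table with two perpendicular symmetry axes, flattened along one of them.

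## I. Introduction

Smooth convex billiards typically combine regular and irregular motion. Positive curvature produces caustics near the boundary [1], while generic analytic tables contain chaotic trajectories [2]. For near-integrable systems, the size of a chaotic layer can be estimated with the separatrix map [3], and rigorous results are available [4]. For weakly deformed circular billiards, it has been described by numerically fitted critical exponents [5,6].

Da Fonseca, Leonel and Oliveira [7] examined the singular limits of the eye-shaped boundary
$$\big(\cos\theta,\ \varepsilon\sin\theta\,(1+\sin^2\theta)\big).$$
They measured the range of $(\alpha-\pi/2)^2$ in the chaotic layer, where $\alpha$ is the angle between trajectory and tangent, and averaged it over $\theta$. The resulting width $\overline W$ was fitted by $\varepsilon^{2/3}$ for small $\varepsilon$ and by $\varepsilon^{-2/3}$ for large $\varepsilon$. They asked for a derivation of this law and whether it extends to other boundaries. We know of no earlier analytical result on either question. Lazutkin's theorem gives no uniform information here, because the curvature degenerates.

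We show that the asymptotic law is different. Put $\delta=\min(\varepsilon,1/\varepsilon)$ and $L=\ln(1/\delta)$. For trajectories launched within $K\delta$ of the hyperbolic period-two orbit, with any sufficiently large fixed $K$,
$$
\overline W=\frac{2}{\pi d}\,\delta L\,\big[\ln L+(m-1)\ln\ln L+O(1)\big],\tag{1}
$$
where
$$
\begin{aligned}
d&=\tfrac{\pi}{16}(8-5\sqrt2), & m&=2 &&(\varepsilon\to0),\\
d&=\tfrac{2\pi}{3}-\sqrt3, & m&=\tfrac32 &&(\varepsilon\to\infty).
\end{aligned}\tag{2}
$$
The leading coefficients are approximately $3.49$ and $1.76$.

Several ingredients are classical. The adiabatic theory of impact systems is developed in Ref. [8]. We freeze the walls by a transformation of Berry–Klein type [9] and use the transverse position as the independent variable, as in Ref. [10]. The exponentially small kick is found by Lazutkin's method of complex matching [11,12]. Logarithmic twists are familiar from saddle-center loops [13]. What we add is a reduction valid uniformly through the tips, a maximum-principle proof that the relevant Stokes constant is nonzero, and the resulting two-sided law.

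Section II derives an exact collision map for thin tables. Section III constructs the return map, its invariant curves and its chaotic trajectories. Section IV proves Eq. (1). Section V treats the response function and the comparison with simulations, and Section VI concludes.

## II. The billiard model

We consider tables bounded by the points $(x,\delta y)$ with $y^2=f(x)$ and $|x|\le a$. The function $f$ is even and real analytic on $[-a,a]$, positive inside, and has simple zeros at the *tips* $x=\pm a$. We assume that $h=\sqrt f$ is concave, and put
$$b=f'/2,\qquad \nu=b(-a)>0,\qquad L=\ln(1/\delta).$$
The boundary parameter $\theta\in[0,2\pi]$ is any fixed regular one with $|dy/d\theta|=1$ at the tips. Constants $C$ are independent of $\delta$ and may change between occurrences.

Both limits of the eye have this form, with the original $\theta$.

- For $\varepsilon\to0$, we have $\delta=\varepsilon$, $f=(1-x^2)(2-x^2)^2$, $a=1$ and $\nu=1$.
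- For $\varepsilon\to\infty$, we rescale by $\delta=1/\varepsilon$ and exchange the axes. With $w=\sin\theta$, we get $x=w+w^3$, $f=1-w^2$, $a=2$ and $\nu=1/4$.

Let $(c,\delta\sigma)$ be the outgoing unit velocity. Its product with the inner normal $(b,-y/\delta)$ is
$$
p=bc-y\sigma=\delta^{-1}\sqrt{f+\delta^2b^2}\,\sin\alpha.\tag{3}
$$
In an ellipse this is the Joachimsthal integral. At the next collision, marked by the subscript 1, $p_1=y_1\sigma-b_1c$. Write $f[x,x_1]$ for the divided difference of $f$. Along the chord $(y+y_1)\sigma=c\,f[x,x_1]$, so
$$
p_1=p+c\,\big(f[x,x_1]-b-b_1\big).\tag{4}
$$
In particular, $|p_1-p|\le C$ for every chord.

For large $p$ we fold the motion by the symmetry $y\mapsto-y$, so that the particle always leaves the lower wall. Let $k=c-\delta^2h'\sigma$. Then $k\,dx$ equals $\cos\alpha$ times the element of arc length, so $(x,k)$ are canonical coordinates. From $h\sigma=p-bc$ and $\delta^2\sigma^2=1-c^2$ we obtain
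$$
c=\frac{kp+b}{p+kb},\qquad f\,(1-k^2)=\delta^2(p^2-b^2).\tag{5}
$$
Put $g=c/(h\sigma)=(kp+b)/(p^2-b^2)$ and $\psi=\operatorname{artanh}k$. A chord to the upper wall satisfies $h_1/h=1+g f[x,x_1]$ and $x_1-x=gh(h+h_1)$. On arrival, $k_1=(cp_1+b_1)/(p_1+cb_1)$. Therefore
$$
\begin{aligned}
x_1&=x+fg\,\big(2+g f[x,x_1]\big),\\
\psi_1&=\psi+\operatorname{artanh}(b/p)+\operatorname{artanh}(b_1/p_1).
\end{aligned}\tag{6}
$$
For large $p$ the first equation is a contraction. Its solution lies on the upper wall, and by convexity it is the next collision.

Equations (4) and (6) define a map $F(x,k,p)$ that does not depend on $\delta$. It is holomorphic for $x$ near $[-a,a]$, $|k|<2$ and large $|p|$. The thickness only selects the invariant surface in Eq. (5). The map is reversed by $k\mapsto-k$ and commutes with the mirror $\mathcal M(x,k,p)=(-x,-k,p)$.

The shape of the table will enter through
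$$
\tau=\int_0^x\frac{dx}{f},\qquad q(\tau)=-h^3h''=b^2-fb'.\tag{7}
$$
We use two hypotheses, with constants $d>0$, $0<\beta<1$ and $1<m\le2$.

**(H1)** The function $q$ is holomorphic in $D=\{|\operatorname{Im}\tau|<d+\beta|\operatorname{Re}\tau|\}$. With $\rho=\min_\pm|\tau\pm id|$, it satisfies there
$$|q-\nu^2|\le C(1+\rho^{-m})e^{-2\nu|\operatorname{Re}\tau|}.$$

**(H2)** As $\tau\to-id$ in $D$, $(\tau+id)^m q\to\kappa\ne0$. If $m=2$, then $-1/4<\kappa<0$.

Near the tips, $e^{\mp2\nu\tau}$ are analytic coordinates. Thus $q$ is holomorphic in two half-planes $\pm\operatorname{Re}\tau>T$, with the stated decay, and also in a strip about the real axis. Consequently every table in our class satisfies (H1) with $m=2$ and small $d,\beta$.

We now verify both hypotheses for the eye, with the values (2). Writing $w=x$ in the first limit, we have respectively
$$
\frac{dw}{d\tau}=(1-w^2)(2-w^2)^2,\qquad \frac{dw}{d\tau}=\frac{1-w^2}{1+3w^2}.
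$$
Each field has one pole $w_*$ in the closed upper half of the Riemann sphere, namely $\infty$ and $i/\sqrt3$. The function $\tau(w)$ is single-valued there, and finite except at zeros of the field. Integration along the imaginary axis gives $\tau(w_*)=id$, with
$$
d=\int_0^\infty\frac{du}{(1+u^2)(2+u^2)^2}\quad\text{and}\quad d=\int_0^{1/\sqrt3}\frac{1-3u^2}{1+u^2}\,du.
$$
These are the values in Eq. (2).

Continue $w(\tau)$ along $[0,id)$ and into a small sector $-\pi/2\le\arg(\tau-id)\le\pi/4$. From this connected set, follow the field in positive real time. No trajectory reaches $w_*$, because $\operatorname{Re}\tau>0$. Each trajectory therefore exists forever and, since $\tau\to\infty$, converges to a zero of the field.

The zeros are a source, the sink $w=1$, and double zeros. The basins of sinks and double zeros are open. By connectedness, all these trajectories converge to $w=1$, as the real one does. Hence $w(\tau)$ extends to a half-strip reaching above $\operatorname{Im}\tau=d$, apart from a wedge above $id$. Together with the half-planes and the symmetries of $q$, this continues $q$ to $D$ for small $\beta$.

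It remains to identify the singularities. In the first limit, $\tau-id\sim1/(5w^5)$ and $q\sim-6w^{10}$, so $m=2$ and $\kappa=-6/25$. In the second,
$$q=\frac{1-3w^2+6w^4}{(1+3w^2)^3}$$
has a triple pole at $w_*$, where $\tau-id$ has a double zero. Thus $m=3/2$. This proves (H1) and (H2) in both cases.

## III. Analytical results

Hypothesis (H1) is assumed throughout.

### A. Crossing the table

Away from the tips, Eq. (5) forces $k$ to be close to $\pm1$. On the invariant set $k=1$, the map $F$ describes straight motion between the walls $y=\pm h(x)$. This is a Fermi–Ulam model with $x$ as time.

Along a straight line, $\xi=y/h$ satisfies $\xi_{\tau\tau}=q\xi$, and $\xi_\tau=p$ at both walls. We extend $p$ as $\xi_\tau$ between collisions. We also introduce a real time $t$, integer at collisions, by $\xi=2B(t)$, where $B(t)=t-\lfloor t\rfloor-\frac12$. Then
$$
\frac{d\tau}{dt}=\frac2p,\qquad \frac{d(p^2)}{dt}=8B(t)\,q(\tau).\tag{8}
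$$
If $q\equiv\nu^2$, then $p$ has the same value $E$ at all collisions, and $\tau$ advances by
$$\lambda(E)=\frac2\nu\operatorname{artanh}\frac\nu E.$$
In general we define asymptotic coordinates by
$$
E^\pm=\lim_{n\to\pm\infty}p_n,\qquad
\tau^\pm=\lim_{n\to\pm\infty}\big(\tau_n-n\lambda(E^\pm)\big),\qquad
\phi^\pm=\frac{\tau^\pm}{\lambda(E^\pm)}.\tag{9}
$$
A collision preserves $E^\pm$ and adds one to $\phi^\pm$. Put $A(E)=E^{m-1}e^{-\pi dE}$.

**Proposition 1.** *In terms of $(\phi,E)=(\phi^-,E^-)$,*
$$
E^+=E+v(\phi,E),\qquad \phi^+=\phi+\vartheta(E)+u(\phi,E),\tag{10}
$$
*where $u$ and $v$ have period one in $\phi$. For large real $E_0$, these functions are holomorphic on $|\operatorname{Im}\phi|\le1$, $|E-E_0|\le1$, with $u,v=O(A(E_0))$ and $\vartheta=O(1/E_0)$. Under (H2), there is a real $\Theta\ne0$ such that, uniformly for real $\phi$,*
$$
v(\phi,E)=A(E)\,[\Theta\sin2\pi\phi+o(1)]\qquad(E\to\infty).\tag{11}
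$$

*Proof.* Fix a large $R$ and take $E_0$ much larger. Set
$$s=E_0\tau/2,\quad V=p/E_0,\quad S=E_0d/2,\quad \mu=E_0^{m-2}\le1.$$
Equation (8) becomes $\dot s=1/V$ and $d(V^2)/dt=2BQ(s)$, with $Q=4q/E_0^2$.

Let $r$ be the distance from $s$ to the boundary of the rescaled domain $D$. By (H1) and Cauchy's estimate, $Q-4\nu^2/E_0^2=O(\mu r^{-m})$ and $Q'=O(\mu r^{-m-1})$. Since $B$ has mean zero,
$$
V_{n+1}-V_n=O(\mu r^{-m-1}),\qquad s_{n+1}-s_n=\Lambda(V_n)+O(\mu r^{-m}),\tag{12}
$$
where $\Lambda(V)=E_0\lambda(E_0V)/2=1/V+O(E_0^{-2})$.

Take complex initial data with
$$|\operatorname{Re}s_0|<R,\qquad r_0:=S-|\operatorname{Im}s_0|>R,\qquad |V_0-1|<\beta/20.$$
While $|V-1|<\beta/10$, the path $s(t)$ has slope below $\beta/8$, whereas the boundary has slope $\beta$. Hence $r\ge(r_0+|t|)/C$. Summing Eq. (12) gives $V-V_0=O(R^{-m}+E_0^{-2})$, so this condition persists for all real $t$.

The limits (9) therefore exist and are holomorphic. In rescaled form, for $\pm n\ge0$ and with $C$ independent of $R$,
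$$
\begin{aligned}
|V_n-V^\pm|&\le C\mu\,(r_0+|n|)^{-m},\\
|s_n-n\Lambda(V^\pm)-s^\pm|&\le C\mu\,(r_0+|n|)^{1-m}.
\end{aligned}\tag{13}
$$

Thus $(s_0,V_0)\mapsto(s^-,V^-)$ is within $CR^{1-m}$ of the identity. It can be inverted by contraction on $|\operatorname{Re}s^-|<R/2$, $|\operatorname{Im}s^-|<S-2R$, $|V^--1|<\beta/40$. It follows that $E^+-E$ and $\phi^+-\phi$ are holomorphic for
$$|\operatorname{Re}\phi|\le2,\qquad |\operatorname{Im}\phi|\le S-3R,\qquad |E-E_0|\le1.$$
They extend periodically in $\phi$, and both are $O(E_0\mu)$ by Eq. (13).

Shifting contours bounds their $j$th Fourier coefficients by $CE_0^{m-1}e^{-2\pi|j|(S-3R)}$. On $|\operatorname{Im}\phi|\le1$, the nonconstant modes therefore sum to $O(A)$, and those with $|j|\ge2$ sum to $o(A)$. Applying Eq. (13) with $r_0\asymp E_0$ shows that the mean $\vartheta$ of $\phi^+-\phi$ is $O(1/E_0)$.

To control the mean of $v$, note that Eq. (8) is invariant under $(t,\tau)\mapsto(-t,-\tau)$ and $(t,\tau)\mapsto(1-t,-\tau)$. Solutions with $s(0)=0$ or $s(\frac12)=0$ thus have $E^+=E^-$. By Eq. (13) and Rouché's theorem, $v$ vanishes at some $\phi=O(1/E_0)$ and at some $\phi=-\frac12+O(1/E_0)$. Adding and subtracting these two equations shows that the mean of $v$ and its coefficient of $\cos2\pi\phi$ are $o(A)$.

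It remains to show under (H2) that the first Fourier coefficient $\hat v_1$, divided by $A$, has a nonzero limit. Take $E=E_0$ and $\phi=-iS+\zeta$, where $\operatorname{Im}\zeta=3R$ and $0\le\operatorname{Re}\zeta\le1$. Then
$$
\frac{\hat v_1}{A}=\int\frac{V^+-1}{\mu}\,e^{-2\pi i\zeta}\,d\zeta,\qquad
(V^+)^2-1=2\sum_n\int_n^{n+1}BQ\,dt.\tag{14}
$$
The summands are $O(\mu(R+|n|)^{-m-1})$, so we may pass to the limit term by term.

If $m<2$, then $\mu\to0$ and $s(t)+iS\to t+\zeta$. Consequently
$$\frac{V^+-1}{\mu}\to2^{2-m}\kappa\int_{\mathbb R}B(t)(t+\zeta)^{-m}dt.$$
By Hankel's integral, the coefficient of $e^{2\pi i\zeta}$ in the last integral has modulus $(2\pi)^{m-1}/\Gamma(m)\ne0$.

If $m=2$, Eq. (13) gives compactness of $(Z,V)$, where $Z=s+iS$. Every limit solves $\dot Z=1/V$, $d(V^2)/dt=2\kappa B/Z^2$. The product $z=ZV$ then satisfies
$$
\dot z=1+\frac{\kappa B(t)}{z},\qquad z-t\to\zeta\quad(t\to-\infty).\tag{15}
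$$
For large $\operatorname{Im}\zeta$, integrating the $B$ term by parts shows that this solution is unique, is holomorphic in $\zeta$, and equals $t+\zeta+O(1/\operatorname{Im}\zeta)$. By periodicity,
$$
H(\zeta):=\lim_{t\to+\infty}(z-t)=\zeta+\sum_{j\ge1}H_je^{2\pi ij\zeta}.
$$
Since $d\ln V/dt=\kappa B/z^2=-d\ln(\partial_\zeta z)/dt$, we have $V^+=1/H'(\zeta)$. Hence $\hat v_1/A\to-2\pi iH_1$, which is nonzero by Lemma 2 below. ∎

### B. The Stokes constant

The numbers $H_j$ are Écalle–Voronin invariants [14] of the period map of Eq. (15). That equation is of Loewner type (compare Ref. [15]) and preserves the upper half-plane, which allows a positivity argument.

**Lemma 2.** *If $-1/4<\kappa<0$, then $H_1\ne0$.*

*Proof.* With $z=X+iY$,
$$
\dot X=1+\frac{\kappa BX}{|z|^2},\qquad \dot Y=-\frac{\kappa BY}{|z|^2},\qquad \frac{d(XY)}{dt}=Y.
$$
Here $\kappa B$ is positive on $(0,\frac12)$ and negative on $(\frac12,1)$. For $0\le t_0\le\frac12$ and $\eta>0$, take the solution with $z(t_0)=i\eta$. Since $Y>0$ and $XY$ increases, it avoids zero and exists for all $t$. Moreover, $X$ has the sign of $t-t_0$.

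On $[\frac12,1)$ we have $X\ge B/2$, because equality would imply $\dot X\ge1-2|\kappa|>\frac12$. Thus $X(1)\ge\frac14$. On $[-\frac12,0]$ we have $\dot X\ge1$, so $X(-\frac12)\le-\frac12$. Finally, $\dot X\ge\frac12$ whenever $|X|\ge\frac14$.

Hence $|X|$ grows linearly in both time directions. The limits $\zeta^\pm=\lim_{t\to\pm\infty}(z-t)$ exist and are holomorphic in $z(0)$. The function
$$\Delta(t_0,\eta)=\operatorname{Im}(\zeta^--\zeta^+)$$
is therefore harmonic in $z(0)$. Since $(t_0,\eta)\mapsto z(0)$ is continuous and injective, $\Delta$ obeys the strong minimum principle. We establish four properties.

1. For $t_0=0$ and $t_0=\frac12$, the symmetry $z(t)=-\overline{z(2t_0-t)}$ gives $\Delta=0$.

2. As $\eta\to\infty$, $\zeta^\pm=i\eta-t_0+O(1/\eta)$, so $\Delta\to0$.

3. As $\eta\to0$, $\operatorname{Im}\zeta^+\to0$ uniformly. Indeed, $Y_0:=Y(\frac12)\le\eta$, and on $[\frac12,1)$
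$$\frac{d\ln Y}{dt}\le\frac{|\kappa|B}{B^2/4+Y_0^2}.$$
Integration gives $Y(1)\le CY_0^{1-4|\kappa|}$, and the linear growth of $X$ gives $\operatorname{Im}\zeta^+\le CY(1)$. In particular, $\liminf\Delta\ge0$.

4. For $t_0=\frac14$, $\operatorname{Im}\zeta^-$ stays bounded away from zero as $\eta\to0$. Indeed, $d(z^2)/dt=2z+2\kappa B$ and $2\kappa B(\frac14)=|\kappa|/2$. For a small fixed $t_1$, it follows that $Y^2\ge-\operatorname{Re}z^2\ge|\kappa|t_1/4$ at time $\frac14-t_1$. Going backward, $Y$ increases until $t=0$. Thus $|z|^2\ge2|XY|$ is bounded below for all $t\le0$. With the linear growth of $|X|$, this bounds $\int_{-\infty}^0|z|^{-2}dt$ and proves the claim.

By properties 1–3, $\Delta\ge0$. By properties 3 and 4, $\Delta\not\equiv0$, so $H$ is not the identity. Let $H_j$ be its first nonzero coefficient. As $\eta\to\infty$,
$$0\le e^{2\pi j\eta}\Delta\to-\operatorname{Im}\big(H_je^{-2\pi ijt_0}\big),\qquad 0<t_0<\tfrac12.$$
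For $j\ge2$ the limit changes sign on this interval. Hence $j=1$. ∎

### C. The tips and the return map

We now restore $\delta>0$ and work in the range $p_0\le p\le2L$, where $p_0$ is a large constant.

Consider a half-strip $\operatorname{Re}\tau<d_1$, $|\operatorname{Im}\tau|<d_1$, with $d_1$ small. It covers the left half of the table, and on it $f=f_0e^{2\nu\tau}(1+O(f))$ for a constant $f_0>0$. Repeating the summation of Eq. (12) with the exponential factor of (H1) retained gives
$$
E^--p=O(f/p),\qquad \tau^--\tau=O(f/p^2).\tag{16}
$$
These bounds also hold for $p$ in complex unit neighborhoods of the real range.

We regard $E=E^-(x,p)$ as a function for all $k$, and define
$$
\Xi=\frac\psi\nu+k\,\omega,\qquad
\omega=\tau^--\frac1{2\nu}\ln\frac{f\,(E^2-\nu^2)}{f_0\,(p^2-b^2)}=O(f).\tag{17}
$$
By Eq. (5), $e^\psi=(1+k)h/(\delta\sqrt{p^2-b^2})$. Near $k=1$ this gives
$$
\Xi=\tau^-+G(E)+O(1-k),\qquad G(E)=\frac1{2\nu}\ln\frac{4f_0}{\delta^2(E^2-\nu^2)}.\tag{18}
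$$

Consider the defects $E\circ F-E$ and $\Xi\circ F-\Xi-\lambda(E)$ as functions of the independent variables $(x,k,p)$. By Eqs. (4), (6) and (16), they are holomorphic in $|k|<2$ and are $O(f)$ there. They vanish at $k=1$ by Eqs. (9) and (18). They vanish at $k=-1$ by time reversal, because $\Xi$ is odd in $k$.

Dividing by $1-k^2$ and using the maximum principle, we find that both defects are $O(f(1-k^2))$. Equation (5) now yields
$$
F:(\Xi,E)\mapsto(\Xi+\lambda(E),E)+O(\delta^2L^2).\tag{19}
$$
This holds along the whole excursion from the center to the tip and back.

To estimate derivatives, we check that $(\Xi,E)$ are holomorphic coordinates on neighborhoods of uniform size. By Eq. (5), at each point either $f$ or $1-k^2$ is small.

- Where $f$ is small, $(\psi,p)$ are coordinates, and $(\Xi,E)=(\psi/\nu,p)+O(f)$.
- Where $1-k^2$ is small, $(\tau,p)$ are coordinates, and $(\Xi,E)=(\pm[\tau+G(p)],p)+O(1/p)+O(1-k^2)$.

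Cauchy's estimate gives invertibility in both cases.

An excursion takes $O(L^2)$ collisions. We can therefore iterate Eq. (19) on complex neighborhoods of radius $L^{-3}$. Accumulating the errors and differentiating cost only powers of $L$. Thus the whole excursion agrees with the integrable one up to $O(\delta)$. From here on, $O(\delta)$ refers to any fixed $C^r$ norm.

Near $x=0$, $k>0$, the map $F$ is within $O(\delta)$ of the translation $\mathcal T(\phi^-,E^-)=(\phi^-+1,E^-)$. Interpolate with a cutoff between the identity near $\phi^-=0$ and $\mathcal T\circ F^{-1}$ near $\phi^-=1$. This changes the coordinates by $O(\delta)$ and makes $F$ exactly $\mathcal T$. Rightward crossings of the center are then the points of an annulus with coordinates $(\phi\bmod1,E)$.

Let $\mathcal P$ send a crossing to the next one, with the two directions identified by $\mathcal M$. Since $q$ is even, Eq. (18) shows that the mirror image of a crossing has $E=E^+$ and $\Xi=\tau^+-G(E^+)+O(\delta^2L^2)$. Following it with Eq. (19), and using Eq. (18) again, we obtain
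$$E_1=E^++O(\delta),\qquad \phi_1=\phi^+-\frac{2G(E_1)}{\lambda(E_1)}+O(\delta)\pmod1.$$

Introduce the action $I(E)=2G/\lambda-\vartheta$. It satisfies
$$I'(E)=\frac L\nu\big[1+O(E^{-2})\big]+O(\ln E),$$
and its higher derivatives are $O(L)$. By Proposition 1,
$$
\mathcal P:\quad
\begin{cases}
I_1=I\big(E+v(\phi,E)+O(\delta)\big),\\
\phi_1=\phi-I_1+O(A(E)+\delta).
\end{cases}\tag{20}
$$
The kick in $I$ is of size at most $CL(A+\delta)$. The product $LA(E)$ decreases with $E$ and is of order one at
$$
p_c=\frac{\ln L+(m-1)\ln\ln L}{\pi d}.\tag{21}
$$
More precisely, $LA(p_c+t)\to(\pi d)^{1-m}e^{-\pi dt}$ for fixed $t$.

### D. Invariant curves

**Proposition 3.** *For small $\delta$, a trajectory with $p\le p_c$ at one collision has $p\le p_c+C$ at all collisions. If $p_c\le p\le L$ at one collision, then $p$ stays within $C$ of that value forever.*

*Proof.* We use Moser's twist theorem [16] in the following form. There are $r$ and $\eta_0>0$ such that a smooth embedding of $(\mathbb R/\mathbb Z)\times[I_*-1,I_*+1]$ has an invariant graph whenever it is $\eta_0$-close in $C^r$ to $(\phi,I)\mapsto(\phi-I,I)$ and every graph meets its image. The constants do not depend on $I_*$.

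Take $I_*=I(E_*)$ with $p_c+C\le E_*\le3L/2$. By Eq. (20), the $C^r$ distance is $O(LA(E_*)+L\delta)$. This is below $\eta_0$ if $C$ is large and $\delta$ is small.

For the intersection property, lift a graph to an arc $\Gamma$ from a point $z$ to $Fz$. Let $\ell(z)$ be the length of the chord leaving $z$, and set
$$\mathcal A(\Gamma)=\int_\Gamma k\,dx-\ell(z).$$
The billiard identity $F^*(k\,dx)-k\,dx=d\ell$ shows that $F$ preserves $\mathcal A$, and so does $\mathcal M$. On $\Gamma$, the return map is induced by a single map $F^N\mathcal M$. A graph and its image thus have equal $\mathcal A$. By Stokes' theorem the signed area between them vanishes, so they intersect.

There is therefore an invariant curve within $O(1/L)$ of each such level $E_*$, and $\mathcal P$ preserves its two sides. By Eq. (4), the jumps of $p$ are bounded. A trajectory passing between $p\le E_*-5$ and $p\ge E_*+5$ must hence do so inside the range of Section III C. There $|p-E|<1$, so it would give an orbit of $\mathcal P$ crossing the curve, which is impossible. ∎

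### E. Chaotic trajectories

Assume also (H2). Let $\mathcal Z$ be the set of all collisions $(\theta,\alpha)$ of trajectories launched from the two open discs of radius $K\delta$ about the points $(\theta_{\rm tip},\pi/2)$. These two points form the hyperbolic period-two orbit. The set $\mathcal Z$ has both mirror symmetries.

**Proposition 4.** *There are constants $K_0,C,C_1$ with the following property. For fixed $K\ge K_0$ and small $\delta$, over every boundary point with $h\ge C_1\delta p_c$, the set $\mathcal Z$ contains a collision with $p\le C$ and one with $p\ge p_c-C$. Moreover, some trajectories in $\mathcal Z$ visit both of these ranges of $p$ infinitely often.*

*Proof.* Fix a large constant $N_0\ge10$. By Eqs. (11) and (21), we can choose $p_0$ and $C$ so that for
$$p_0+2\le E\le p_c-C$$
the kicks $I_1-I$ at $\phi=\pm\frac14$ have opposite signs and magnitude at least $N_0$. All levels below are taken in this range.

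Call an arc *spanning at level* $J$ if it lies in $|I-J|\le2$ and its lift covers a $\phi$ interval of length exactly one. On the image of such an arc, $I_1$ takes all values between $J-N_0+2$ and $J+N_0-2$. If $|J'-J|\le5$, the image thus contains a subarc crossing the band $|I_1-J'|\le2$. By Eq. (20), $\phi_1$ varies along this subarc by at least $4-1-O(A+\delta)>1$. So the image contains a spanning arc at level $J'$.

Taking nested subarcs, we conclude that every sequence of levels with $|J_{n+1}-J_n|\le5$ is followed, within distance 2, by an orbit starting on any spanning arc at level $J_0$.

To obtain a first arc in $\mathcal Z$, take the normal collisions $k=0$ with $p_0+3\le E\le p_0+4$. By Eq. (5), they lie within $K_0\delta$ of a tip. They have $\Xi=0$ and reach the center with $\phi=-G/\lambda+O(\delta)=-(I+\vartheta)/2+O(\delta)$ modulo one. This curve contains a spanning arc. Hence $\mathcal Z$ contains spanning arcs at all the levels considered, and the last assertion follows.

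It remains to hit a prescribed boundary point. By symmetry we may assume that its abscissa is $x_*\le0$. For large $C_1$, the coordinates $(\tau,p)$ apply there. The line $x=x_*$, $k>0$ is a graph $\Xi=\Xi_*(E)\ge0$ with $\Xi_*'=O(1)$.

Follow the mirror image of a spanning arc through the left tip. By Eq. (19), the number of collisions until it reaches or passes $x_*$ on the way back is
$$n=\frac{\Xi_*(E^+)+G(E^+)}{\lambda(E^+)}+O(1),$$
with an error bound independent of $N_0$. Since $E^+=O(\ln L)$, the fraction has derivative at least $L/(4\nu)$, while $I'\le2L/\nu$. Along the arc, $I_1$ varies by at least $2N_0-4$. For large $N_0$, the integer $n$ is therefore not constant.

By continuity, $n$ can change only where a collision falls exactly at $x_*$. At that collision, $p$ is within $O(1)$ of the value of $E$ on the arc. Choosing arcs near the lowest and highest levels completes the proof. ∎

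## IV. Scaling properties

Following Ref. [7], put $\gamma=\alpha-\pi/2$. For a set of collisions, the envelope width is
$$
\overline W=\frac1{2\pi}\int_0^{2\pi}\big(\sup\gamma^2-\inf\gamma^2\big)\,d\theta.\tag{22}
$$
The extrema are taken over the collisions at $\theta$, and the integrand is zero if there are none. This is the continuum version of their binned average. Finite bins are treated in Section V.

**Theorem.** *Let $f$ be as in Section II and let $\delta\to0$.*

*(i) Under (H1), any ensemble of trajectories, each having $p\le p_c$ at some collision, satisfies $\overline W\le2\delta L(p_c+C)$. In particular, $\overline W(\mathcal Z)=O(\delta L\ln L)$ for every $f$ and every fixed $K>0$.*

*(ii) Under (H1) and (H2), for every fixed $K\ge K_0$,*
$$
\overline W(\mathcal Z)=2\delta L\,[\,p_c+O(1)\,].\tag{23}
$$
*In particular, Eqs. (1) and (2) hold for the eye-shaped billiard.*

*Proof.* By Eq. (3),
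$$\frac{\pi^2}4-\gamma^2=U\!\left(\frac{\delta p}{\sqrt{h^2+\delta^2b^2}}\right),\qquad U(t)=\frac{\pi^2}{4}-\arccos^2t.$$
The function $U$ is increasing on $[0,1]$, and $U(t)=\pi t+O(t^2)$.

The part of the boundary with $h<C_1\delta p_c$ has $\theta$-measure $O(\delta p_c)$, and contributes $O(\delta p_c)$ to Eq. (22). On the rest, Proposition 3 bounds the integrand above by
$$\frac{\pi\delta\,(p_c+C)}{h}+O\!\left(\frac{\delta^2p_c^2}{h^2}\right).$$
Under (H2), Proposition 4 bounds it below by the same expression with $p_c-C$ in place of $p_c+C$.

The function $h$ vanishes with unit slope on each side of each tip. Over the region $h\ge C_1\delta p_c$, this gives
$$\int\frac{d\theta}{h}=4L+O(\ln p_c),\qquad \int\frac{d\theta}{h^2}=O\!\left(\frac1{\delta p_c}\right).$$
Since $p_c\ln p_c=o(L)$, both statements follow. ∎

Part (i) does not depend on how the layer is sampled. It covers every trajectory that ever collides within $O(\delta)$ of a tip in $\theta$. It also covers every trajectory that ever hits the same wall twice in succession, since that requires $p<p_0$. It therefore excludes an asymptotic exponent $2/3$ for the layer between rotation and libration, in every table of our class.

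## V. Geometric response and comparison with simulations

By Eq. (1), the exponents of $\overline W$ with respect to $\varepsilon$ are $+1$ and $-1$. Those of $W_{\rm rms}=\overline W^{1/2}$ are $\pm1/2$, in place of the fitted $\pm1/3$.

The width need not be differentiable, so we express the geometric response of Ref. [7] as a finite difference. Equation (23) gives
$$
\frac{W_{\rm rms}(2\delta)-W_{\rm rms}(\delta)}{\delta}\sim(\sqrt2-1)\left(\frac{2L\ln L}{\pi d\,\delta}\right)^{1/2}.
$$
The response diverges with exponent $-1/2$ up to logarithms, rather than $-2/3$.

There is also a coordinate-independent version of the law. By Eq. (5), the band $p\le p_c+O(1)$ has $k$-extent asymptotic to $\delta^2p_c^2/f$ wherever $h\gg\delta p_c$. Over this region $\int dx/f\sim2L/\nu$ on each wall, while the tips contribute only $O(\delta^2p_c^2)$ to the measure. The total invariant measure tends to $8a$. The band, islands included, thus occupies a fraction
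$$\frac{\delta^2L\,p_c^2}{2a\nu}\,(1+o(1))$$
of phase space.

The simulations in Ref. [7] use $M=1000$ bins. Binning can only enlarge the local width. Moreover, the majorant $U(\min\{1,\delta(p_c+C)/h\})$ has uniformly bounded variation in $\theta$. The binned width of $\mathcal Z$ is therefore
$$\overline W_M=2\delta L\,[\,p_c+O(1)\,]+O(1/M).$$
Equation (1) survives binning if $M\ge1/(\delta L)$.

If instead $M$ is a fixed multiple of four, each of the four bins adjoining a tip contains both normal and nearly grazing collisions. The widths of all other bins tend to zero, so $\overline W_M\to\pi^2/M$. At fixed resolution, the fully sampled width does not tend to zero at all.

These formulas suggest an explanation for the fitted value, although we have not tested it against the data. At a fixed layer height $P$, the main term of the integral behaves as $\delta\ln(C/(\delta P))$. Its logarithmic slope is $1-1/\ln(C/(\delta P))$. This equals $2/3$ when the logarithm equals three, and approaches one very slowly.

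## VI. Summary and conclusions

We have proved that the envelope width of the eye-shaped billiard scales as $\delta\ln(1/\delta)\ln\ln(1/\delta)$ in both singular limits, with explicit and unequal coefficients. The factor $\delta\ln(1/\delta)$ comes from averaging nearly grazing angles along the boundary. The double logarithm is the height at which the exponentially small kick balances the logarithmic twist. Below that height, down to a fixed level, trajectories follow arbitrary itineraries of actions with bounded steps. Above it they are stopped by invariant curves.

The upper bound holds for every table in the analytic class of Section II. The sharp law holds whenever (H1) and (H2) do, and its first two terms depend only on the position and order of one conjugate pair of complex singularities.

The lower bound uses launch discs of radius at least $K_0\delta$. We have not excluded additional invariant curves at bounded $p$, so for smaller discs only the upper bound is proved. We also have not shown that the chaotic trajectories fill a set of positive measure, or quantified how small $\delta$ must be.
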